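\documentclass[a4paper,10pt]{amsart}
\usepackage{amscd}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\title[Equivalence of MC Spaces]
{A Homological Criterion for Equivalence of MC Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{DG Lie algebras, L-infinity morphisms, Goldman-Millson theorem,
Deligne groupoid, Chevalley-Eilenberg homology.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\d}{\mathrm{d}}
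\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\MC}{\opn{MC}}
\newcommand{\MCs}{\opn{MC}_{\bullet}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\gr}{\opn{gr}}
\newcommand{\ad}{\opn{ad}}
\newcommand{\BCH}{\opn{BCH}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\CE}{\mathrm{C}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\Del}{\mathbf{Del}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Linf}{\mathrm{L}_{\infty}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}

\begin{document}

\begin{abstract}
We study morphisms of pronilpotent DG Lie algebras, and of pronilpotent
L-infinity algebras, in characteristic $0$. No finiteness or boundedness is
assumed. The first part of the paper determines exactly which morphisms satisfy
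the conclusion of the Goldman-Millson theorem. A morphism induces an
equivalence of Maurer-Cartan spaces over every commutative coefficient algebra
if and only if it is bijective on {\em gauge homology}. For DG coefficient
algebras the same holds with compactly supported Chevalley-Eilenberg homology.
These conditions are met by morphisms that cannot be built out of filtered
quasi-isomorphisms.

The second part constructs the Deligne $2$-groupoid of an arbitrary
pronilpotent DG Lie algebra and proves its invariance. This removes the
hypotheses from a theorem of Yekutieli.

The third part shows that an isomorphism on page $r$ of the spectral sequence
induces an equivalence on the components that are trivial modulo the $r$-th
step of the filtration. The index $r$ cannot be lowered.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Fix a field $\K$ of characteristic $0$. A DG Lie algebra $L$ over $\K$, or more
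generally an $\Linf$ algebra, is {\em pronilpotent} if it carries a complete
filtration $L = F_1 L \supset F_2 L \supset \cdots$ compatible with its
operations. The basic example is $\m \hot \g$. Here $\g$ is any DG Lie algebra,
and $\m$ is the maximal ideal of a parameter algebra $R$, namely a complete
noetherian local $\K$-algebra with residue field $\K$.

The Maurer-Cartan elements of $L$ are the vertices of a Kan complex $\MCs(L)$,
the {\em MC space}. When $L$ is a DG Lie algebra, the components of this space
are the gauge equivalence classes. For a commutative DG algebra $A$ we put
\[ \MCs(L, A) := \MCs(A \hot L) . \]
A morphism $\Phi : L \to L'$ induces a map
$\MCs(\Phi, A) : \MCs(L, A) \to \MCs(L', A)$.

The theorem of Goldman and Millson \cite{GM}, attributed there to Deligne, says
that quasi-isomorphic nonnegatively graded DG Lie algebras have equivalent
Deligne groupoids over artinian parameter algebras. Yekutieli \cite{Ye}
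extended it to $\m \hot \g$ with $\g$ unbounded and $R$ arbitrary, using the
reduced Deligne groupoid. Dolgushev and Rogers \cite{DR1} then proved that any
{\em filtered} $\Linf$ quasi-isomorphism of pronilpotent algebras induces a
weak equivalence of MC spaces; see \cite{RL, CF} for curved versions. Schwarz
\cite{Sc} assumes instead that some page of the spectral sequence of the
mapping cone vanishes, together with certain cohomology groups of nilpotent
subquotients. All these conditions are sufficient and not necessary. A plain
quasi-isomorphism is not sufficient (Example \ref{exa:two}).

We give a condition that is both necessary and sufficient. Call a closed
subalgebra $P \subset L$ {\em compact} if its image in each $L / F_k L$ is
finite dimensional. It has a Chevalley-Eilenberg algebra $\CE(P)$. Let $\BB(P)$
be the largest nonnegatively graded quotient of $\CE(P)$. If $P$ is a DG Lie
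algebra in degrees $\geq 0$, then $\BB(P)$ is the cochain complex of the gauge
Lie algebra $P^0$, with values in the functions on the scheme of MC elements of
$P$. The {\em gauge homology} of $L$ with coefficients in a $\K$-module $U$ is
\begin{equation} \label{eqn:Hg}
\Hm^{\mathrm{g}}_n(L; U) :=
\varinjlim_P \, \Hom_{\K} \bigl( \Hm^n(\BB(P)), U \bigr) .
\end{equation}
We say that $L$ has {\em countable type} if every $L / F_k L$ has at most
countable dimension.

Our first main result is the following.

\begin{thm} \label{thm:A}
Let $\Phi : L \to L'$ be a morphism of pronilpotent $\Linf$ algebras, and let
$U$ be an infinite dimensional $\K$-module. The following are equivalent.
\begin{enumerate}
\rmitem{i} $\MCs(\Phi, A)$ is a weak equivalence for every commutative
$\K$-algebra $A$.
\rmitem{ii} $\Hm^{\mathrm{g}}_n(L; U) \to \Hm^{\mathrm{g}}_n(L'; U)$ is
bijective for every $n$.
\end{enumerate}
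If $L$ and $L'$ have countable type, one may also take $U = \K$.
\end{thm}

There is a companion for DG coefficient algebras. Define the {\em compactly
supported Chevalley-Eilenberg homology} by
\begin{equation} \label{eqn:Hc}
\Hm^{\mathrm{c}}(L; U) :=
\varinjlim_P \, \Hom_{\K} \Bigl( \bigoplus\nolimits_n \Hm^n(\CE(P)), U \Bigr) .
\end{equation}

\begin{thm} \label{thm:B}
With $\Phi$ and $U$ as above, the following are equivalent.
\begin{enumerate}
\rmitem{i} $\MCs(\Phi, A)$ is a weak equivalence for every commutative DG
algebra $A$.
\rmitem{ii} $\MCs(\Phi, A)$ is bijective on $\pi_0$ for every commutative DG
algebra $A$.
\rmitem{iii} $\Hm^{\mathrm{c}}(L; U) \to \Hm^{\mathrm{c}}(L'; U)$ is bijective.
\end{enumerate}
If $L$ and $L'$ have countable type, one may also take $U = \K$.
\end{thm}

In the body of the paper these are Theorems \ref{thm:main} and
\ref{thm:count}. We do not know whether $U = \K$ suffices without the
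countability assumption.

The hypotheses in \cite{Ye, DR1, Sc} survive tensoring with a commutative
$\K$-algebra. So every morphism covered by those theorems satisfies condition
(ii) of Theorem \ref{thm:A}, and so will every morphism covered by any other
criterion that is stable under extension of scalars. Example \ref{exa:new}
satisfies the conditions of both theorems, but it cannot be obtained from
filtered quasi-isomorphisms by composing, inverting and changing filtrations.
Berglund \cite[Corollary 1.2]{Be1} has a criterion for a single MC space, but
bijectivity on $\pi_0$ is one of its hypotheses. In Theorems \ref{thm:A} and
\ref{thm:B} this bijectivity is deduced from homology.

The closest earlier work concerns the case in which $L$ and $L'$ are themselves
compact. Then a single algebra represents the MC functor. In that case Theorem
\ref{thm:B} is essentially due to Lazarev and Markl \cite{LM} (see also
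\cite{RN}), and Theorem \ref{thm:A} amounts to To\"en's theorem that
cosimplicial algebras embed fully faithfully into stacks \cite{To}. Roca i
Lucio \cite{RL} defines weak equivalences of absolute $\Linf$ algebras by a
different bar construction, built on cofree non-conilpotent coalgebras. For
algebras such as $\m \hot \g$ with $\g$ infinite dimensional there is no
representing algebra. We replace it by towers of algebras attached to countable
chains of compact subalgebras, and apply the theorem of Dolgushev and Rogers to
these towers. The pattern of the argument is the familiar one by which a
homology equivalence between local spaces is an equivalence \cite{Bo}.

The Deligne $2$-groupoid of $\m \hot \g$ was constructed in \cite{Ye},
following Getzler \cite{Ge1}, provided that $R$ is artinian or that $\g$ admits
a quasi-isomorphism to a DG Lie algebra in degrees $\geq -1$. Its invariance
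\cite[Theorem 0.4]{Ye} was proved under the same hypotheses. Our second main
result needs neither of them.

\begin{thm} \label{thm:C}
Every pronilpotent DG Lie algebra $L$ has a Deligne $2$-groupoid $\Del^2(L)$.
Let $\phi : L \to L'$ be a continuous DG Lie algebra homomorphism.
\begin{enumerate}
\item If $\phi$ satisfies condition \textup{(ii)} of Theorem
\textup{\ref{thm:A}}, then $\Del^2(A \hot L) \to \Del^2(A \hot L')$ is a weak
equivalence for every commutative $\K$-algebra $A$. The converse holds if $L$
and $L'$ are concentrated in degrees $\geq -1$.
\item In particular, any DG Lie quasi-isomorphism $\g \to \h$ induces a weak
equivalence $\Del^2(\m \hot \g) \to \Del^2(\m \hot \h)$, for any parameter
algebra.
\end{enumerate}
\end{thm}

This follows from Theorem \ref{thm:del}; see Corollary \ref{cor:del}.

The third main result is a criterion that involves only the linear part
$\phi_1$ of $\Phi$. Let $\MCs^{(r)}(L)$ be the union of the components of
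$\MCs(L)$ that map into the component of $0$ in $\MCs(L / F_r L)$.

\begin{thm} \label{thm:D}
Let $\Phi : L \to L'$ be a filtered morphism, and let $r \geq 1$. If $\phi_1$
induces an isomorphism on the page $E_r$ of the spectral sequences, then
$\MCs^{(r)}(L) \to \MCs^{(r)}(L')$ is a weak equivalence. For each $r \geq 2$
the assertion becomes false if $\MCs^{(r)}$ is replaced by $\MCs^{(r-1)}$.
\end{thm}

This is repeated as Theorem \ref{thm:page}. For $r = 1$ it is the theorem of
\cite{DR1}. Our hypothesis is similar to Schwarz's condition on the mapping
cone, though not the same. We assume no vanishing of cohomology, and instead
specify the components on which the equivalence holds.

\section{Some Facts about Pronilpotent $\Linf$ Algebras}
\label{sec:facts}

Gradings are cohomological, and limits of graded modules are taken degreewise.
DG algebras are always unital and graded commutative over $\K$. We call a DG
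algebra {\em ordinary} if it is concentrated in degree $0$, and {\em bounded}
if it is concentrated in degrees $0, \ldots, j$ for some $j$.

\begin{dfn}
A {\em pronilpotent $\Linf$ algebra} is an $\Linf$ algebra $L$, with operations
$\ell_m$ of degree $2 - m$ and $\ell_1 = \d$, together with graded submodules
$L = F_1 L \supset F_2 L \supset \cdots$ such that
$L \cong \varprojlim L / F_k L$ and
\[ \ell_m(F_{i_1} L, \ldots, F_{i_m} L) \subset F_{i_1 + \cdots + i_m} L . \]
A {\em morphism} $\Phi = \{ \phi_m \}_{m \geq 1} : L \to L'$ is an $\Linf$
morphism that is continuous in the following sense: for each $k$ there is some
$k'$ such that
\[ \phi_m(F_{i_1} L, \ldots, F_{i_m} L) \subset F_k L'
\quad \text{whenever} \quad i_1 + \cdots + i_m \geq k' . \]
The morphism is {\em filtered} if one can always take $k' = k$, and {\em
strict} if $\phi_m = 0$ for $m \geq 2$. A {\em filtered quasi-isomorphism} is a
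filtered morphism for which $\gr(\phi_1)$ is a quasi-isomorphism.
\end{dfn}

By choosing a graded complement to $F_{k+1} L$ in $F_k L$ for each $k$, we get
an isomorphism of filtered graded modules
\begin{equation} \label{eqn:split}
L \cong \prod\nolimits_{k \geq 1} \gr_k L .
\end{equation}

The set $\MC(L)$ consists of the elements $\om \in L^1$ such that
$\sum_{m \geq 1} \frac{1}{m!} \ell_m(\om, \ldots, \om) = 0$. A morphism acts on
these sets by
$\Phi_*(\om) := \sum_{m \geq 1} \frac{1}{m!} \phi_m(\om, \ldots, \om)$.
We write $L_{\om}$ for $L$ twisted by $\om \in \MC(L)$, and $\d_{\om}$ for its
differential.

For a DG algebra $A$ there is a pronilpotent $\Linf$ algebra
\[ A \hot L := \varprojlim\nolimits_k \, A \ot (L / F_k L) , \]
functorial in $A$ and in $L$. Let $\Om_n$ be the DG algebra of polynomial
differential forms on the $n$-simplex. The set of $n$-simplices of $\MCs(L)$ is
$\MC(\Om_n \hot L)$. Hence the set of $n$-simplices of $\MCs(L, A)$ is
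$\MC((\Om_n \ot A) \hot L)$.

We shall use the following known results.

\begin{thm} \label{thm:known}
Let $L$ be a pronilpotent $\Linf$ algebra.
\begin{enumerate}
\item $\MCs(L)$ is a Kan complex \cite[Proposition 4.1]{DR2}. If $L$ is a DG
Lie algebra, then $\pi_0(\MCs(L))$ is the set of gauge equivalence classes of
MC elements; see \cite{Be2}.
\item A filtered quasi-isomorphism induces a weak equivalence of MC spaces
\cite[Theorem 1.1]{DR1}.
\item A strict filtered morphism that is surjective on each $F_k$ induces a Kan
fibration of MC spaces \cite[Proposition 4.7]{Ge2}, \cite{Ro}.
\item For $\om \in \MC(L)$ and $n \geq 0$ there is a bijection
\[ \Hm^{-n}(L_{\om}) \cong \pi_{n+1}(\MCs(L), \om) , \]
natural for strict morphisms. This is \cite[Theorem 1.1]{Be1}, together with
its extension to complete algebras in the same paper.
\end{enumerate}
\end{thm}

The hypothesis in \cite{DR1} is that $\phi_1$ is a quasi-isomorphism on each
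$F_k$. By completeness this is equivalent to the hypothesis in (2).

\section{Compact Subalgebras and their Homology}
\label{sec:compact}

Throughout Sections \ref{sec:compact}--\ref{sec:count} we fix a morphism
$\Phi : L \to L'$ of pronilpotent $\Linf$ algebras. For a graded submodule
$P \subset L$, its image in $L / F_k L$ is denoted by $P_k$.

\begin{dfn}
A graded submodule $P \subset L$ is {\em compact} if $P = \varprojlim P_k$ and
each $P_k$ has finite total dimension. It is a {\em compact subalgebra} if,
moreover, it is stable under all $\ell_m$. A {\em pair} $\la = (P, P')$
consists of compact subalgebras $P \subset L$ and $P' \subset L'$ such that
$\phi_m(P, \ldots, P) \subset P'$ for all $m$. The set of pairs, ordered by
inclusion, is denoted by $\Lambda$.
\end{dfn}

Thus a compact submodule is the same as a sequence of finite dimensional graded
submodules $V_k \subset L / F_k L$ such that $V_{k+1}$ maps onto $V_k$. Any two
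compact submodules lie in a third.

\begin{lem} \label{lem:compact}
\begin{enumerate}
\item Every compact submodule of $L$ is contained in a compact subalgebra.
\item For any DG algebra $A$, each homogeneous element of $A \hot L$ lies in
$A \hot P$ for some compact subalgebra $P$.
\item The set $\Lambda$ is directed, and every compact subalgebra of $L$ or of
$L'$ is a member of some pair.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $\{ V_k \}$, let $P_k \subset L / F_k L$ be the span of all iterated
operations $\ell_m$, $m \geq 2$, applied to elements of $V_k + \d(V_k)$,
including these elements themselves. By the $\Linf$ identities $P_k$ is stable
under $\d$, so it is the subalgebra generated by $V_k$. An expression with $k$
or more arguments vanishes, so $P_k$ is finite dimensional. Since $P_{k+1}$
maps onto $P_k$, the limit $\varprojlim P_k$ is a compact subalgebra.

\medskip \noindent
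(2) Fix a homogeneous basis of $A$. Modulo $F_k$ the element has finitely many
nonzero coefficients in $L / F_k L$. Let $V_k$ be their span, and apply (1).

\medskip \noindent
(3) Let $P \subset L$ be a compact subalgebra. Let $V_k \subset L' / F_k L'$ be
the span of the images of all $\phi_m(P, \ldots, P)$. By continuity only
$m < k'$ contribute, and they factor through $P_{k'}$. So $V_k$ is finite
dimensional. By (1) there is a pair $(P, P')$, and $P'$ can be enlarged at
will. Also $(0, P')$ is a pair for every $P'$. The assertions follow.
\end{proof}

For a compact subalgebra $P$, let $\CE(P)$ be the free graded commutative
algebra on $\varinjlim_k \, (P_k[1])^*$, with the Chevalley-Eilenberg
differential. A generator dual to an element of degree $i$ has degree $1 - i$.
The algebra $\CE(P)$ has at most countable dimension, and there is a bijection
\begin{equation} \label{eqn:rep}
\Hom_{\text{DG algebras}}(\CE(P), A) \cong \MC(A \hot P) ,
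\end{equation}
natural in $A$. Let $\BB(P)$ be the quotient of $\CE(P)$ by the DG ideal
generated by the elements of negative degree. If $A$ is nonnegatively graded,
then every homomorphism $\CE(P) \to A$ factors through $\BB(P)$.

An inclusion $P \subset Q$ gives a surjection $\CE(Q) \to \CE(P)$, called
restriction. For a pair $(P, P')$ the function $\Phi_*$ sends $\MC(A \hot P)$
to $\MC(A \hot P')$, naturally in $A$. So it is given by a homomorphism
$\Phi^* : \CE(P') \to \CE(P)$. All these homomorphisms descend to $\BB(-)$.

We define $\Hm^{\mathrm{g}}_n(L; U)$ and $\Hm^{\mathrm{c}}(L; U)$ by formulas
(\ref{eqn:Hg}) and (\ref{eqn:Hc}), where $P$ runs over the compact subalgebras
of $L$. By Lemma \ref{lem:compact}(3) the limits for $L$ and for $L'$ can both
be taken over $\Lambda$. Hence $\Phi$ induces maps on these homologies.

\begin{dfn}
An inverse system of $\K$-modules $\{ W_{\la} \}_{\la \in \Lambda}$ is {\em
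pro-zero} if for each $\la$ there is some $\mu \geq \la$ such that
$W_{\mu} \to W_{\la}$ is zero. A map of inverse systems
$f_{\la} : V'_{\la} \to V_{\la}$ is a {\em pro-isomorphism} if
$\{ \opn{Ker} f_{\la} \}$ and $\{ \opn{Coker} f_{\la} \}$ are pro-zero.
\end{dfn}

\begin{lem} \label{lem:pro}
Let $f_{\la} : V'_{\la} \to V_{\la}$ be a map of inverse systems of
$\K$-modules of at most countable dimension. Given a $\K$-module $U$, consider
\[ f_U : \varinjlim \Hom(V_{\la}, U) \to \varinjlim \Hom(V'_{\la}, U) . \]
\begin{enumerate}
\item $f_U$ is bijective if and only if $\varinjlim \Hom(W_{\la}, U) = 0$ for
both $W_{\la} = \opn{Ker} f_{\la}$ and $W_{\la} = \opn{Coker} f_{\la}$.
\item If $f$ is a pro-isomorphism, then $f_U$ is bijective. The converse holds
if $U$ is infinite dimensional.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) holds because $\Hom(-, U)$ and $\varinjlim$ are exact. It implies the
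first assertion of (2). For the converse choose an injection $W_{\la} \to U$.
It is zero in the limit, so its composition with some $W_{\mu} \to W_{\la}$
vanishes. Hence $W_{\mu} \to W_{\la}$ is zero.
\end{proof}

\section{Changing the Coefficient Algebra}
\label{sec:coeff}

The first lemma is a version, for our functors, of the principle that an affine
stack is determined by its values on ordinary rings \cite{To}.

\begin{lem} \label{lem:bounded}
If $\MCs(\Phi, A)$ is a weak equivalence for every ordinary algebra $A$, then
it is a weak equivalence for every bounded DG algebra $A$.
\end{lem}

\begin{proof}
Call $A$ {\em good} if $\MCs(\Phi, A)$ is a weak equivalence. A
quasi-isomorphism of DG algebras $A \to A_1$ gives a filtered quasi-isomorphism
$A \hot L \to A_1 \hot L$, and likewise for $L'$. By Theorem \ref{thm:known}(2),
$A$ is good if and only if $A_1$ is good.

Let $A$ be concentrated in degrees $0, \ldots, j$. We use induction on $j$, the
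case $j = 0$ being the hypothesis. Suppose $j \geq 1$. Put $M := A^j$, and let
$\ep M$ be a copy of $M$ placed in degree $j - 1$. Define a DG algebra
$\tilde{A} := A \oplus \ep M$ containing $A$, as follows. The ideal $\ep M$ has
square zero, $A^0$ acts on it as on $M$, $A^{>0}$ annihilates it, and
$\d(\ep m) := m$. The Leibniz rule holds because $A^{>0} \cdot M = 0$.

The ideal $M \oplus \ep M$ is acyclic, so $\tilde{A} \to A / M$ is a
quasi-isomorphism. By induction $\tilde{A}$ is good. The quotients
$A / A^{>0} = A^0$ and $\tilde{A} / A^{>0} = A^0 \oplus \ep M$ are concentrated
in degrees $0, \ldots, j-1$, so they are good too. There is a cartesian square
of DG algebras
\[ \begin{CD}
A @>>> \tilde{A} \\
@VVV @VVV \\
A^0 @>>> A^0 \oplus \ep M
\end{CD} \]
with surjective vertical arrows. The functors $\MCs(L, -)$ and $\MCs(L', -)$
turn it into cartesian squares of Kan complexes. Their vertical arrows are
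fibrations, by Theorem \ref{thm:known}(3). So these are homotopy cartesian
squares. The map between them is a weak equivalence at three corners, and hence
also at the fourth.
\end{proof}

A {\em tower} $\TT = \{ T_i \}_{i \geq 0}$ is an inverse sequence of DG
algebras with surjective transition homomorphisms. For a pronilpotent $\Linf$
algebra $N$ let
\[ \TT \hot N := \varprojlim\nolimits_i \, (T_i \hot N) , \qquad
F_k(\TT \hot N) := \varprojlim\nolimits_i \, F_k(T_i \hot N) . \]
The operations are defined levelwise. The splitting (\ref{eqn:split}) of $N$
identifies $\TT \hot N$ with $\prod_k \varprojlim_i (T_i \ot \gr_k N)$.
Therefore $\TT \hot N$ is a pronilpotent $\Linf$ algebra, and
\begin{equation} \label{eqn:gr}
\gr_k(\TT \hot N) = \varprojlim\nolimits_i \, (T_i \ot \gr_k N)
\end{equation}
as complexes. This construction is functorial in $\TT$ and in $N$.

\begin{lem} \label{lem:tower}
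Let $\TT' \to \TT$ be a map of towers. Assume that all transition maps induce
zero on the kernels and on the cokernels of the maps
$\Hm(T'_i) \to \Hm(T_i)$. Then for every pronilpotent $\Linf$ algebra $N$, the
map $\MCs(\TT' \hot N) \to \MCs(\TT \hot N)$ is a weak equivalence.
\end{lem}

\begin{proof}
Let $M_i$ be the mapping cone of $T'_i \to T_i$. The transition maps
$M_{i+1} \to M_i$ are surjective. The module $\Hm(M_i)$ is an extension of the
kernel by the cokernel, so $\Hm(M_{i+2}) \to \Hm(M_i)$ is zero. For any complex
$W$ we have $\Hm(M_i \ot W) = \Hm(M_i) \ot \Hm(W)$. Hence both $\varprojlim$
and $\varprojlim^1$ of this sequence of modules vanish. By the Milnor exact
sequence the complex $\varprojlim (M_i \ot W)$ is acyclic.

Take $W = \gr_k N$. In view of (\ref{eqn:gr}), the strict morphism
$\TT' \hot N \to \TT \hot N$ is a filtered quasi-isomorphism. Now use Theorem
\ref{thm:known}(2).
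\end{proof}

\section{The Homological Criterion -- General Algebras}
\label{sec:main}

We treat two cases together.
\begin{itemize}
\item In the {\em classical case} the {\em admissible} algebras are the bounded
DG algebras. Condition (H) says that for each $n$ the maps
\[ \Phi^* : \Hm^n(\BB(P')) \to \Hm^n(\BB(P)) , \qquad (P, P') \in \Lambda , \]
form a pro-isomorphism.
\item In the {\em DG case} all DG algebras are admissible. Condition (H) says
that the maps of total cohomology
$\Phi^* : \Hm(\CE(P')) \to \Hm(\CE(P))$ form a pro-isomorphism.
\end{itemize}

\begin{lem} \label{lem:nec}
If $\MCs(\Phi, A)$ is bijective on $\pi_0$ for every admissible $A$, then
condition \textup{(H)} holds.
\end{lem}

\begin{proof}
Take $\la = (P, P')$. In the DG case let $T := \CE(P)$ and $T' := \CE(P')$, and
write $V(-) := \Hm(\CE(-))$. In the classical case fix $n$, let $T$ and $T'$ be
the quotients of $\BB(P)$ and $\BB(P')$ by their elements of degree $> n + 1$,
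and write $V(-) := \Hm^n(\BB(-))$. In both cases $T$ and $T'$ are admissible.
Their cohomologies (total, respectively in degree $n$) are $V(P)$ and $V(P')$.

By (\ref{eqn:rep}) the canonical maps $\CE(P) \to T$ and $\CE(P') \to T'$ give
elements $\tau \in \MC(T \hot L)$ and $\tau' \in \MC(T' \hot L')$. Let $\Phi^*$
also denote change of coefficients along $\Phi^* : T' \to T$. It commutes with
$\Phi_*$, and $\Phi_* \tau = \Phi^* \tau'$.

By surjectivity on $\pi_0$ there is an element $\ga \in \MC(T' \hot L)$, and an
edge $\eta'$ in $\MCs(L', T')$ from $\tau'$ to $\Phi_* \ga$. Then
$\Phi^* \eta'$ is an edge from $\Phi_* \tau$ to $\Phi_* \Phi^* \ga$. By
injectivity on $\pi_0$ there is an edge $\eta$ in $\MCs(L, T)$ from $\tau$ to
$\Phi^* \ga$. By Lemma \ref{lem:compact} there is a pair
$\mu = (Q, Q') \geq \la$ such that $\ga$, $\eta$ and $\eta'$ correspond to
homomorphisms
\[ \ga : \CE(Q) \to T' , \qquad \eta : \CE(Q) \to \Om_1 \ot T , \qquad
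\eta' : \CE(Q') \to \Om_1 \ot T' . \]
In the classical case these factor through $\BB(Q)$ and $\BB(Q')$.

Let $s : V(Q) \to V(P')$ be the map induced by $\ga$. The two evaluations
$\Om_1 \ot T \to T$ agree on cohomology, and likewise for $T'$. So $\eta$ shows
that $\Phi^* \circ s$ is the restriction $V(Q) \to V(P)$, and $\eta'$ shows
that $s \circ \Phi^*$ is the restriction $V(Q') \to V(P')$. The first identity
makes restriction zero on the cokernels of $\Phi^*$. The second makes it zero
on the kernels.
\end{proof}

For an admissible algebra $A$ let us write $X := \MCs(L, A)$,
$X' := \MCs(L', A)$ and $f := \MCs(\Phi, A)$. For compact subalgebras
$P \subset L$ and $P' \subset L'$ there are subcomplexes
$X(P) := \MCs(P, A)$ of $X$ and $X'(P') := \MCs(P', A)$ of $X'$.

\begin{lem} \label{lem:inverse}
Assume condition \textup{(H)}. Let $A$ be admissible, and let $(P, P')$ be a
pair. Then there exist\textup{:}
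\begin{itemize}
\item a simplicial map $g : X'(P') \to X$,
\item a homotopy $h : \Delta^1 \times X(P) \to X$ from the inclusion to
$g \circ f$,
\item a homotopy $h' : \Delta^1 \times X'(P') \to X'$ from the inclusion to
$f \circ g$,
\end{itemize}
such that for each vertex $x$ of $X(P)$ the paths $f(h(-, x))$ and
$h'(-, f(x))$ are homotopic relative to their endpoints.
\end{lem}

\begin{proof}
Step 1. We choose pairs $\la_0 \leq \la_1 \leq \cdots$, with
$\la_i = (P_i, P'_i)$ and $\la_0 = (P, P')$. (In this proof the subscript $i$
is the position in the chain.)

In the DG case choose $\la_{i+1}$ so that restriction to $\la_i$ vanishes on
the kernel and the cokernel in condition (H). Put $T_i := \CE(P_i)$ and
$T'_i := \CE(P'_i)$.

In the classical case choose $\la_{i+1}$ so that this vanishing holds in all
degrees $n \leq i$. Put $T_i := \BB(P_i) / \BB(P_i)^{>i}$, and define $T'_i$
likewise. For $n > i$ we have $\Hm^n(T_i) = 0$. For $n \leq i$ the transition
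map factors as
\[ \Hm^n(T_{i+1}) = \Hm^n(\BB(P_{i+1})) \to \Hm^n(\BB(P_i)) \to \Hm^n(T_i) . \]
The same is true for $T'_i$, compatibly with $\Phi^*$.

So in both cases $\Phi^* : \TT' \to \TT$ is a map of towers satisfying the
hypothesis of Lemma \ref{lem:tower}. We get a commutative square of Kan
complexes
\begin{equation} \label{eqn:square}
\begin{CD}
\MCs(\TT' \hot L) @>{\Phi_*}>> \MCs(\TT' \hot L') \\
@V{\Phi^*}VV @VV{\Phi^*}V \\
\MCs(\TT \hot L) @>{\Phi_*}>> \MCs(\TT \hot L')
\end{CD}
\end{equation}
whose vertical arrows are weak equivalences. The canonical maps
$\CE(P_i) \to T_i$ and $\CE(P'_i) \to T'_i$ define vertices
$\tau \in \MC(\TT \hot L)$ and $\tau' \in \MC(\TT' \hot L')$. They satisfy
$\Phi_* \tau = \Phi^* \tau'$.

\medskip \noindent
Step 2. For $N = L$ or $L'$ we define an evaluation map
\[ \MCs(\TT \hot N) \times X(P) \to \MCs(N, A) , \qquad
(y, x) \mapsto y(x) . \]
An $n$-simplex $y$ projects to elements
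$y_i \in \MC((\Om_n \ot T_i) \hot N)$. An $n$-simplex $x$ is a homomorphism
$\CE(P) \to \Om_n \ot A$. Its composition with $\CE(P_i) \to \CE(P)$ factors
through $T_i$ for all large $i$; in the classical case this is because
$\Om_n \ot A$ is bounded. Extend it $\Om_n$-linearly to
$\Om_n \ot T_i \to \Om_n \ot A$, and let $y(x)$ be the image of $y_i$. The
result does not depend on $i$, and it is compatible with the simplicial
operators.

In the same way we define $y'(x')$ for simplices $y'$ of $\MCs(\TT' \hot N)$
and $x'$ of $X'(P')$. Directly from the definitions we have
\begin{equation} \label{eqn:eval}
\begin{gathered}
\tau(x) = x , \qquad \tau'(x') = x' , \qquad (\Phi^* y')(x) = y'(f(x)) , \\
(\Phi_* y)(x) = f(y(x)) , \qquad (\Phi_* y')(x') = f(y'(x')) ,
\end{gathered}
\end{equation}
where $N = L$ in the second line.

\medskip \noindent
Step 3. The left vertical arrow of (\ref{eqn:square}) is surjective on $\pi_0$.
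So there is a vertex $\ga$ of $\MCs(\TT' \hot L)$, and an edge $\eta$ from
$\tau$ to $\Phi^* \ga$. Then $\Phi_* \eta$ is an edge from $\Phi^* \tau'$ to
$\Phi^* \Phi_* \ga$. The right vertical arrow is an equivalence on fundamental
groupoids. So there is an edge $\eta'$ from $\tau'$ to $\Phi_* \ga$ such that
$\Phi^* \eta'$ and $\Phi_* \eta$ are homotopic relative to their endpoints.

Let $g$, $h$ and $h'$ be the evaluations of $\ga$, $\eta$ and $\eta'$. By
(\ref{eqn:eval}) the homotopies have the required ends. Evaluating the homotopy
between $\Phi^* \eta'$ and $\Phi_* \eta$ at a vertex $x$ gives the last
assertion.
\end{proof}

\begin{lem} \label{lem:suff}
If condition \textup{(H)} holds, then $f = \MCs(\Phi, A)$ is a weak equivalence
for every admissible $A$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:compact}, finitely many simplices of $X$ and $X'$ always lie
in $X(P)$ and $X'(P')$ for a single pair. In each argument below we choose such
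a pair for the simplices involved, and take $g, h, h'$ from Lemma
\ref{lem:inverse}.

A vertex $x'$ of $X'$ is joined to $f(g(x'))$ by $h'$. So $\pi_0(f)$ is
surjective. If $f(x_0)$ and $f(x_1)$ are joined by an edge, then so are
$g(f(x_0))$ and $g(f(x_1))$. Using $h$ we see that $x_0$ and $x_1$ lie in the
same component. So $\pi_0(f)$ is injective.

Let $n \geq 1$. If $c \in \pi_n(X, x)$ and $f(c)$ is trivial, choose the pair
to contain a representative of $c$ and a null-homotopy of its image. Then
$g(f(c))$ is trivial. It is the transport of $c$ along $h(-, x)$, so $c$ is
trivial.

Finally take $c' \in \pi_n(X', f(x))$. Let $c \in \pi_n(X, x)$ be the transport
of $g(c')$ backward along $h(-, x)$. Then $f(c)$ is the transport of $f(g(c'))$
backward along $f(h(-, x))$. This path is homotopic to $h'(-, f(x))$, so
$f(c) = c'$.
\end{proof}

We can now state the main result of this section.

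\begin{thm} \label{thm:main}
Let $\Phi : L \to L'$ be a morphism of pronilpotent $\Linf$ algebras, and let
$U$ be an infinite dimensional $\K$-module.
\begin{enumerate}
\item $\MCs(\Phi, A)$ is a weak equivalence for all ordinary $A$ if and only if
$\Hm^{\mathrm{g}}_n(L; U) \to \Hm^{\mathrm{g}}_n(L'; U)$ is bijective for all
$n$.
\item $\MCs(\Phi, A)$ is a weak equivalence for all DG algebras $A$ if and only
if it is bijective on $\pi_0$ for all of them, and this happens if and only if
$\Hm^{\mathrm{c}}(L; U) \to \Hm^{\mathrm{c}}(L'; U)$ is bijective.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:pro}(2), the homological conditions in (1) and (2) are
equivalent to condition (H) in the classical case and in the DG case
respectively. By Lemmas \ref{lem:nec} and \ref{lem:suff}, condition (H) is
equivalent to bijectivity on $\pi_0$ for all admissible $A$, and also to weak
equivalence for all admissible $A$. This proves (2). For (1) use in addition
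Lemma \ref{lem:bounded}.
\end{proof}

\begin{exa} \label{exa:two}
This example is well known. Let $L'$ have basis $x, z$, in degrees $1, 2$, with
$\d(x) = z$ and $[x, x] = -2 z$. For any $s \geq 1$ we can filter it by giving
$x$ weight $s$ and $z$ weight $2 s$. The map $0 \to L'$ is a quasi-isomorphism.
But $L'$ has two inequivalent MC elements, $0$ and $x$. Gauge homology detects
this, since $\BB(L') = \K[c] / (c - c^2)$.
\end{exa}

\begin{exa} \label{exa:new}
Define a DG Lie algebra $L = L^1 \oplus L^2$ by
\[ L^1 := \Bigl( \bigoplus_{i \geq 1} \K x_i \Bigr) \oplus
\Bigl( \prod_{i \geq 1} \K y_i \Bigr) , \qquad
L^2 := \prod_{i \geq 1} \K z_i . \]
The nonzero operations are $\d(y_i) = z_i$ and
$[x_i, y_{i+1}] = [y_{i+1}, x_i] = - z_i$. Filter $L$ by giving $x_i, y_i, z_i$
the weights $1, i, i + 2$. Let $\phi : L \to L' := \bigoplus \K x_i$ be the
quotient map. The MC equation for $\sum a_i x_i + \sum b_i y_i$ is
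\[ c_i := b_i - a_i b_{i+1} = 0 \quad \text{for all } i . \]

Let $P(n)$ be the closed span of $x_1, \ldots, x_n$ and all the $y_i$ and
$z_i$. Every compact subalgebra lies in some $P(n)$. The algebra $\CE(P(n))$ is
the Koszul complex of the sequence $c_1, c_2, \ldots$ over
$\K[a_1, \ldots, a_n, b_1, b_2, \ldots]$, where $a_i = 0$ for $i > n$. The
elements $a_1, \ldots, a_n, c_1, c_2, \ldots$ are also free generators of this
polynomial ring. Hence
\[ \CE(\phi(P(n))) = \K[a_1, \ldots, a_n] \to \CE(P(n)) \]
is a quasi-isomorphism, and it induces an isomorphism on $\BB(-)$. So $\phi$
satisfies the conditions of Theorem \ref{thm:main}.

On the other hand, a filtered quasi-isomorphism induces an isomorphism of the
pro-sets $\{ \pi_0(\MCs(L / F_k L)) \}_k$. These pro-sets do not change when
the filtration is replaced by a cofinal one. Our $\phi$ does not induce such an
isomorphism. Indeed, for each $k \geq 2$ both $\sum_{i \leq k} x_i$ and
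$\sum_{i \leq k} (x_i + y_i)$ are MC elements of $L / F_k L$. They have the
same image in $L'$, but they are inequivalent already in $L / F_2 L$. Thus
$\phi$ cannot be obtained from filtered quasi-isomorphisms by composing,
inverting and passing to cofinal filtrations.
\end{exa}

\section{The Homological Criterion -- Algebras of Countable Type}
\label{sec:count}

To replace $U$ by $\K$ we need a uniformity statement. Its proof is the Baire
category argument used by De Wilde for webbed spaces \cite{DW}. The set
$\N^{\N}$ of sequences is ordered termwise.

\begin{lem} \label{lem:baire}
Let $W$ be a $\K$-module of at most countable dimension. Let
$\{ W_{\al} \}_{\al \in \N^{\N}}$ be submodules such that
$W_{\be} \subset W_{\al}$ whenever $\al \leq \be$. If every linear functional
on $W$ vanishes on some $W_{\al}$, then some $W_{\al}$ is zero.
\end{lem}

\begin{proof}
It is enough to find a finite dimensional $W_{\al}$. Indeed, one of least
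dimension is then contained in all the others, so every functional vanishes on
it. Thus we may assume that $W$ has an infinite basis $e_1, e_2, \ldots$.

The dual $W^* = \prod_j \K e_j^*$, with the product of the discrete topologies,
is completely metrizable. The annihilators $O_m$ of
$\{ e_1, \ldots, e_{m-1} \}$ form a basis of neighborhoods of $0$. Let
$Z_{\al} \subset W^*$ be the annihilator of $W_{\al}$. For a finite sequence
$s$, let $Z_s$ be the union of the $Z_{\al}$ over all $\al$ that begin with
$s$. This is a directed union, so $Z_s$ is a submodule.

We have $Z_{\emptyset} = W^*$, which is not meager. Each $Z_s$ is the union of
the countably many $Z_{s'}$ with $s'$ extending $s$ by one term. Hence there is
a sequence $\al$ such that $Z_{\al | n}$ is not meager for any $n$, where
$\al | n$ is the initial segment of length $n$. The closure of $Z_{\al | n}$ is
a submodule with an interior point, so it contains some $O_{m_n}$. We may
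assume that $m_1 < m_2 < \cdots$.

For $m_n \leq j < m_{n+1}$ choose $\zeta_j \in Z_{\al | n}$ with
$\zeta_j - e_j^* \in O_{j+1}$. Choose also a sequence $\be^j$ beginning with
$\al | n$ such that $\zeta_j \in Z_{\be^j}$. In any given position, all but
finitely many of the $\be^j$ agree with $\al$. So they have a common upper
bound $\be \in \N^{\N}$, and every $\zeta_j$ vanishes on $W_{\be}$. If
$w = \sum_{i \leq j} c_i e_i$ lies in $W_{\be}$ and $j \geq m_1$, then
$c_j = \zeta_j(w) = 0$. Therefore $W_{\be}$ is contained in the span of
$e_1, \ldots, e_{m_1 - 1}$.
\end{proof}

\begin{thm} \label{thm:count}
If $L$ and $L'$ have countable type, then Theorem \textup{\ref{thm:main}} holds
also for $U = \K$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:pro} it suffices to prove the following. Let
$\{ W_{\la} \}_{\la \in \Lambda}$ be an inverse system of modules of at most
countable dimension, with $\varinjlim W_{\la}^* = 0$. Then it is pro-zero.

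Fix $\la_0 \in \Lambda$, and fix splittings (\ref{eqn:split}) of $L$ and $L'$.
Enumerate a homogeneous basis of each $\gr_k L$ and each $\gr_k L'$. For
$\al \in \N^{\N}$ let $V(\al) \subset L$ be the product over $k$ of the spans
of the first $\al_k$ basis elements of $\gr_k L$ (all of them, if there are
fewer). Define $V'(\al) \subset L'$ likewise. These submodules are compact, and
every compact submodule is contained in one of them.

An intersection of pairs is a pair. So by Lemma \ref{lem:compact} there is a
least pair $\la(\al) \geq \la_0$ whose members contain $V(\al)$ and $V'(\al)$.
The function $\al \mapsto \la(\al)$ is monotone and has cofinal image. Now
apply Lemma \ref{lem:baire} to the images of the maps
$W_{\la(\al)} \to W_{\la_0}$.
\end{proof}

\section{The Deligne $2$-Groupoid}
\label{sec:del}

In this section $L$ is a pronilpotent DG Lie algebra. The gauge group
$\exp(L^0)$ acts on $\MC(L)$. The stabilizer of $\om$ is
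$\exp(\mathrm{Z}^0(L_{\om}))$, where $\mathrm{Z}^0$ denotes cocycles. Each
$g \in \exp(L^0)$ gives a filtered isomorphism of DG Lie algebras
$\opn{Ad}(g) : L_{\om} \to L_{g \cdot \om}$. For these standard facts see
\cite[Sections 1--2]{Ye} and \cite[Section 2]{Be2}.

Define
\[ N_{\om} := L^{-1} / \d_{\om}(L^{-2}) . \]
This quotient need not be separated, so one cannot sum the Campbell-Hausdorff
series in it. That is the reason for the hypotheses in \cite{Ye}. We sum the
series in $L^{-1}$ instead. Lifts of the Campbell-Hausdorff product to degree
$-1$ already appear in \cite[Section 2]{Ye}, and in the work of F\'elix and
Tanr\'e \cite{FT} on algebras concentrated in two degrees.

Write the Campbell-Hausdorff series as
\[ \BCH(x, y) = x + y + [x, u(x, y)] + [y, v(x, y)] , \]
where $u$ and $v$ are Lie series. For $\al, \be \in L^{-1}$ put
\begin{equation} \label{eqn:star}
\al * \be := \al + \be + [\al, u(\d_{\om} \al, \d_{\om} \be)]
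+ [\be, v(\d_{\om} \al, \d_{\om} \be)] .
\end{equation}
The series converges in $L^{-1}$, and
$\d_{\om}(\al * \be) = \BCH(\d_{\om} \al, \d_{\om} \be)$.

\begin{prop} \label{prop:group}
The operation $*$ induces a group structure on $N_{\om}$. The function
$\mathrm{D}_{\om}(\al) := \exp(\d_{\om} \al)$ is a homomorphism from $N_{\om}$
to the stabilizer of $\om$. For $\al, \be \in N_{\om}$ we have
\[ \opn{Ad}(\mathrm{D}_{\om}(\al))(\be) = \al * \be * \al^{-1} . \]
\end{prop}

\begin{proof}
For a finite graded set $S$, let $\mathbb{L}(S)$ be the free DG Lie algebra on
$S$, completed with respect to bracket length. It is acyclic, because each
length component is a direct summand of a tensor power of the acyclic complex
spanned by $S$ and $\d S$. Any degree preserving function $S \to L$ extends to
a continuous homomorphism $\mathbb{L}(S) \to L_{\om}$. Consequently, {\em two
elements of $\mathbb{L}(S)^{-1}$ with the same differential have the same class
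in $N_{\om}$ under every such substitution}.

Let $a, b, c$ be generators of degree $-1$, and $e$ a generator of degree $-2$.
Define $*$ in $\mathbb{L}(S)$ by (\ref{eqn:star}). The elements
$(a + \d e) * b$, $a * (b + \d e)$ and $a * b$ have the same differential. So
$*$ is well defined on $N_{\om}$. Since $\BCH$ is a group law, the same
principle applies to $(a * b) * c$ and $a * (b * c)$; to $a * 0$, $0 * a$ and
$a$; and to $a * (-a)$ and $0$. So $N_{\om}$ is a group. The assertion about
$\mathrm{D}_{\om}$ follows from the formula for $\d_{\om}(\al * \be)$. Finally,
$\exp(\ad(\d a))(b)$ and $(a * b) * (-a)$ both have differential
$\exp(\ad(\d a))(\d b)$.
\end{proof}

Each $\opn{Ad}(g)$ induces a group isomorphism $N_{\om} \to N_{g \cdot \om}$,
compatible with $\mathrm{D}$. By Proposition \ref{prop:group}, the groups
$N_{\om}$ therefore form a crossed module over the action groupoid of
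$\exp(L^0)$ on $\MC(L)$.

\begin{dfn}
The {\em Deligne $2$-groupoid} $\Del^2(L)$ is the strict $2$-groupoid
associated to this crossed module, as in \cite[Section 5]{Ye}.
\end{dfn}

It is functorial for strict morphisms. Its groupoid of $1$-morphisms modulo
$2$-morphisms is the reduced Deligne groupoid. In the cases treated in
\cite{Ye} the two constructions agree. Indeed, the group law used there is the
series $\BCH(a, b)$ evaluated with the bracket $[\d a, b]$, and in
$\mathbb{L}(\{ a, b \})$ this element has the same differential as $a * b$.

\begin{thm} \label{thm:del}
Let $\phi : L \to L'$ be a strict morphism of pronilpotent DG Lie algebras. If
$\MCs(\phi)$ is a weak equivalence, then $\Del^2(\phi)$ is a weak equivalence.
The converse holds if $L$ and $L'$ are concentrated in degrees $\geq -1$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:known}(1) we have $\pi_0(\Del^2(L)) = \pi_0(\MCs(L))$. Next,
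\[ \pi_2(\Del^2(L), \om) = \opn{Ker}(\mathrm{D}_{\om}) = \Hm^{-1}(L_{\om}) , \]
and
\[ \pi_1(\Del^2(L), \om) =
\exp(\mathrm{Z}^0(L_{\om})) / \exp(\d_{\om} L^{-1}) . \]
We claim that $\exp$ identifies the last set with $\Hm^0(L_{\om})$. The Lie
series $\BCH(x, y) - x$ and $\BCH(-x, x + y)$ vanish at $y = 0$. So each has
the form $p(\ad x, \ad y)(y)$ for a noncommutative power series $p$. Substitute
a cocycle $\ga$ for $x$, and $\d_{\om} \al$ for $y$. The result is the
coboundary of $p(\ad \ga, \ad \d_{\om} \al)(\al)$. Hence
\[ \exp(\ga) \cdot \exp(\d_{\om} L^{-1}) = \exp(\ga + \d_{\om} L^{-1}) , \]
which proves the claim.

So $\Del^2(\phi)$ is a weak equivalence if and only if $\phi$ is bijective on
$\pi_0$, and on $\Hm^i(L_{\om})$ for $i = 0, -1$ and all $\om$. By Theorem
\ref{thm:known}(4), $\MCs(\phi)$ is a weak equivalence if and only if the same
holds for all $i \leq 0$.
\end{proof}

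\begin{cor} \label{cor:del}
Theorem \textup{\ref{thm:C}} holds.
\end{cor}

\begin{proof}
For item (1) combine Theorem \ref{thm:main}(1) with Theorem \ref{thm:del},
applied to $A \hot L \to A \hot L'$. For item (2), the map
$\m \hot \g \to \m \hot \h$ is a filtered quasi-isomorphism, since
$\gr_k(\m \hot \g) = (\m^k / \m^{k+1}) \ot \g$. So Theorems \ref{thm:known}(2)
and \ref{thm:del} apply.
\end{proof}

\section{Isomorphisms on a Later Page}
\label{sec:page}

Let $L$ be a pronilpotent $\Linf$ algebra, and put $F_p L := L$ for $p \leq 0$.
The spectral sequence of the filtered complex $(L, \d)$ is given by
\[ Z_r^p := \{ x \in F_p L \mid \d x \in F_{p+r} L \} , \qquad
E_r^p := Z_r^p / (Z_{r-1}^{p+1} + \d Z_{r-1}^{p-r+1}) . \]
Fix $r \geq 1$, and let $s := r - 1$. We use Deligne's d\'ecalage \cite{De},
iterated $s$ times:
\[ D_p L^n := \{ x \in F_{p + s n} L^n \mid \d x \in F_{p + s(n+1)} L \} ,
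\qquad D L := D_1 L . \]

\begin{lem} \label{lem:dec}
With the filtration $\{ D_p L \}_{p \geq 1}$, the module $D L$ is a
pronilpotent $\Linf$ algebra. A filtered morphism $\Phi : L \to L'$ restricts
to a filtered morphism $D L \to D L'$. If $E_r(\phi_1)$ is bijective, this
restriction is a filtered quasi-isomorphism.
\end{lem}

\begin{proof}
Each $D_p L$ is a subcomplex, and
\[ F_{p + s(n+1)} L^n \subset D_p L^n \subset F_{p + s n} L^n . \]
So in each degree $D L$ is an open submodule of $L$, and the two filtrations
define the same topology on it. In particular $D L$ is complete.

Let $m \geq 2$ and $x_i \in D_{p_i} L^{n_i}$ for $i = 1, \ldots, m$. Write
$p := \sum p_i$ and $n := \sum n_i$. The elements $\ell_m(x_1, \ldots, x_m)$
and $\phi_m(x_1, \ldots, x_m)$ lie in $F_{p + s n}$, and have degrees
$n + 2 - m$ and $n + 1 - m$. An element of $F_{p + s n}$ of degree at most
$n - 1$ lies in $D_p$. This covers all cases except $\ell_2$, for which the
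Leibniz rule gives $\d \ell_2(x_1, x_2) \in F_{p + s(n+1)} L$. The chain map
$\phi_1$ also preserves $D_p$.

Finally, let $q := p + s n$. In degree $n$, the elements of $D_p L$ whose
differential lies in $D_{p+1} L$ form $Z_r^q$. In the same degree,
$D_{p+1} L$ equals $Z_{r-1}^{q+1}$, and $\d(D_p L)$ equals
$\d Z_{r-1}^{q-r+1}$. So $\Hm^n(D_p L / D_{p+1} L)$ is the degree $n$ part of
$E_r^q$.
\end{proof}

\begin{lem} \label{lem:comp}
There is a natural inclusion $\MCs(D L) \to \MCs^{(r)}(L)$, and it is a weak
equivalence.
\end{lem}

\begin{proof}
Let $N := L / F_r L$, and let $N^{-} := N^{<0} \oplus \mathrm{Z}^0(N)$, which
is a subalgebra. Its only MC element is $0$, and it has the same cohomology as
$N$ in degrees $\leq 0$. By Theorem \ref{thm:known}(4), $\MCs(N^{-})$ is
included by a weak equivalence in the component of $0$ in $\MCs(N)$. The map
$\MCs(L) \to \MCs(N)$ is a Kan fibration. So it is enough to show that
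$\MCs(D L)$ is the preimage of $\MCs(N^{-})$.

Write an $n$-simplex of $\MCs(L)$ as $\om = \sum_{j=0}^n \om_j$, with
$\om_j \in \Om_n^j \hot L^{1-j}$. Below, $\d$ is the differential of $L$. The
simplex maps to $\MCs(N^{-})$ if and only if $\om_0$ and $\d \om_1$ lie in
$F_r$. We have $D L^i = L^i$ for $i < 0$, and the two topologies agree in each
degree. So $\om$ is a simplex of $\MCs(D L)$ if and only if these two
conditions hold, and also $\d \om_0 \in F_{2r - 1}$. The last condition follows
from the first, because the MC equation gives
\[ \d \om_0 = - \sum\nolimits_{m \geq 2} \tfrac{1}{m!}
\ell_m(\om_0, \ldots, \om_0) \in F_{2r} . \qedhere \]
\end{proof}

\begin{thm} \label{thm:page}
Let $\Phi : L \to L'$ be a filtered morphism such that $E_r(\phi_1)$ is
bijective. Then $\MCs^{(r)}(L) \to \MCs^{(r)}(L')$ is a weak equivalence. For
each $r \geq 2$ there is such a morphism for which
$\MCs^{(r-1)}(L) \to \MCs^{(r-1)}(L')$ is not a weak equivalence.
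\end{thm}

\begin{proof}
By Lemma \ref{lem:dec} and Theorem \ref{thm:known}(2), the map
$\MCs(D L) \to \MCs(D L')$ is a weak equivalence. Now apply Lemma
\ref{lem:comp} to $L$ and $L'$.

For the second assertion take the map $0 \to L'$ of Example \ref{exa:two}, with
$s = r - 1$. Here $E_r(L') = 0$ and $L' = F_{r-1} L'$. So
$\MCs^{(r-1)}(L') = \MCs(L')$, which has two components.
\end{proof}

\begin{rem}
If $\MCs(L / F_r L)$ and $\MCs(L' / F_r L')$ are connected, then Theorem
\ref{thm:page} gives a weak equivalence of the whole MC spaces.
\end{rem}

\end{document}
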